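\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Lk}{\mathcal{L}_{\kappa}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\epsilon}
\newcommand{\Chr}{\mathring{\Gamma}}

\begin{document}

\title{The motion of test bodies with microstructure\\ to all multipole orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive ten propagation equations for extended test bodies in metric-affine gravity, with the force and torque in closed form at every multipole order and with a bound on the truncation error. The known pole-dipole equations are the lowest case. We then prove two converses. First, the solutions of the truncated equations correspond one-to-one to the point-particle solutions of the Noether conservation laws, so no further equations of motion exist. Second, every solution whose moments scale like those of a small body of positive energy is reproduced, within the truncation error, by a smooth body that obeys the conservation laws exactly and satisfies the dominant energy condition. This last result appears to be new in general relativity as well. It implies that microstructure is not only necessary but also sufficient for bodies of positive energy to respond to torsion and nonmetricity.
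\end{abstract}

\section{Introduction.}

The motion of a test body is restricted by the conservation laws of its matter currents. In general relativity, Mathisson \cite{Mathisson} and Papapetrou \cite{Papapetrou} obtained the pole-dipole equations in this way. Dixon \cite{Dixon} completed Mathisson's program: with suitably reduced moments, energy-momentum conservation amounts to ten equations for the momentum and the spin. His theory was recast in terms of generalized Killing fields by Harte \cite{Harte08,Harte12}. Point quadrupoles were classified in \cite{Gratus}, and the energy-momentum distribution was recently given to all orders in \cite{SL}.

Less is known for matter with microstructure, that is, with intrinsic spin, dilation or shear. Extending \cite{YS}, Puetzfeld and Obukhov \cite{PO07,P09} derived the pole-dipole equations of metric-affine gravity by Papapetrou's method, and an analysis along Mathisson's lines was left as an open problem in \cite{P09}. Their later covariant treatment \cite{PO14} gives an infinite coupled hierarchy for unreduced moments, which is reduced to momentum and spin equations at pole-dipole order only; see also \cite{IH}. Higher couplings have been obtained from postulated worldline Lagrangians, for general tensor fields in \cite{BI} and up to quadrupole order in metric-affine geometry in \cite{Iosifidis}. That approach does not decide whether all solutions of the conservation laws are covered.

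A second question arises already in general relativity: which solutions of the multipole equations belong to actual bodies? Finitely many nonzero moments describe a distribution on the worldline \cite{HR}, and smoothness is an additional requirement \cite{Harte10}. Moreover, a distribution that contains derivatives of the delta function cannot satisfy the dominant energy condition \cite{GW}.

We address both questions. Theorem \ref{th1} gives the propagation equations of metric-affine gravity to all orders, and Theorem \ref{th2} shows that they exhaust the conservation laws. For vanishing hypermomentum these two theorems are a version of Dixon's theory, on which they are modeled. Theorem \ref{th3} constructs smooth bodies of positive energy with prescribed multipole histories. We know of no earlier result of this kind, with or without microstructure.

\section{Metric-affine gravity.}

Spacetime carries a smooth metric $g_{ij}$ of signature $(+,-,-,-)$ and an independent smooth connection $\Gamma_{ij}{}^k$, see \cite{Hehl}. We follow the conventions of \cite{P09}, except that $\nabla$ and $R_{ijk}{}^l$ always refer to the Riemannian connection $\Chr_{ij}{}^k$, with $[\nabla_i,\nabla_j]V^l=R_{ijk}{}^lV^k$. Torsion and nonmetricity enter through the distortion $N_{ij}{}^k:=\Chr_{ij}{}^k-\Gamma_{ij}{}^k$. No gravitational field equations are assumed.

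Matter is described by the canonical energy-momentum $T_i{}^j$, the symmetric metrical energy-momentum $t^{ij}$, and the hypermomentum $\Delta^{klj}$. We abbreviate $\Delta\cdot N:=\Delta^{klj}N_{jkl}$. An antisymmetric tensor $\lambda_{ij}$ acts on other tensors index by index, for example
\[
(\lambda N)_{jkl}:=\lambda_j{}^iN_{ikl}+\lambda_k{}^iN_{jil}+\lambda_l{}^iN_{jki}.
\]

\subsection{Energy-momentum conservation.}

With $\Pi_i{}^j:=T_i{}^j-N_{ikl}\Delta^{klj}$ and the spin current $\tau^{klj}:=\Delta^{[kl]j}$, the first Noether law, (1) of \cite{P09}, is
\begin{equation}
\nabla_j\Pi_i{}^j=R_{ijkl}\tau^{klj}-\Delta\cdot\nabla_iN .\label{law1}
\end{equation}
We pass to Belinfante's combination \cite{Belinfante},
\begin{equation}
\Theta^{ij}:=\Pi^{ij}+\nabla_k\big(\tau^{jik}-\tau^{kij}-\tau^{kji}\big).\label{bel}
\end{equation}
The bracket is antisymmetric in $j,k$. Its double divergence is therefore $\frac12R_{jkl}{}^i(2\tau^{jlk}+\tau^{jkl})$, which equals $-R^i{}_{jkl}\tau^{klj}$ by the cyclic identity. Hence, for arbitrary $\Pi$ and $\tau$,
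\begin{equation}
\nabla_j\Theta_i{}^j=\nabla_j\Pi_i{}^j-R_{ijkl}\tau^{klj},\qquad
\Theta^{[kl]}=\Pi^{[kl]}-\nabla_j\tau^{klj}.\label{belid}
\end{equation}
Thus (\ref{law1}) is the vanishing of the \emph{defect},
\begin{equation}
d_i:=\nabla_j\Theta_i{}^j+\Delta\cdot\nabla_iN=0.\label{A}
\end{equation}

\subsection{Hypermomentum conservation.}

The second Noether law, (3) of \cite{P09}, is
\begin{equation}
\nabla_j\Delta^{klj}-N_{ij}{}^k\Delta^{jli}+N^{jli}\Delta^k{}_{ij}+T^{lk}-t^{kl}=0.\label{law2}
\end{equation}
Its symmetric part determines $t^{kl}$. By (\ref{belid}), its antisymmetric part states that
\begin{equation}
\Theta^{ij}\lambda_{ji}=-\Delta\cdot(\lambda N)\qquad\mbox{for all }\lambda_{ij}=\lambda_{[ij]},\label{B}
\end{equation}
which fixes $\Theta^{[ij]}$ algebraically in terms of $\Delta$.

The solutions $(T,t,\Delta)$ of (\ref{law1}), (\ref{law2}) therefore correspond one-to-one to the solutions $(\Theta,\Delta)$ of (\ref{A}), (\ref{B}). The differences $T-\Theta$ and $t-\Theta$ are linear in $\nabla\Delta$ and $N\Delta$. We call any solution of spatially compact support a \emph{body}.

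\section{Equations of motion.}

Let $Y(s)$, $0\le s\le s_1$, be a smooth future-directed timelike curve with tangent $v$. Let $e_a(s)$, $a=0,\dots,3$, be an orthonormal frame along it, with $e_0$ future-directed. We impose no center-of-mass condition, and $e_0$ need not be parallel to $v$.

We work in a tube around $Y$ on which $(s,y)\mapsto\exp_{Y(s)}(y^Ae_A)$, $A=1,2,3$, is a chart. The frame is extended by parallel transport along the \emph{rays} $u\mapsto(s,uy)$. Greek indices refer to this chart, with $\partial_0=\partial_s$; the indices $a,b,c,d$ refer to the frame; $L$ is a spatial multi-index. Densities carry a tilde, $\int$ means $\int d^3y$ at fixed $s$, and
\[
\langle\Theta,\Psi\rangle:=\int\wt\Theta^{ij}\Psi_{ji}.
\]
For any covector field $\zeta$, Gauss' theorem gives
\begin{equation}
\frac{d}{ds}\langle\Theta,ds\otimes\zeta\rangle=\langle\Theta,\nabla\zeta\rangle-\int\wt\Delta\cdot\zeta^i\nabla_iN+\int\zeta^i\wt d_i .\label{bal}
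\end{equation}
For $d_i=0$ this is the metric-affine form of Mathisson's variational equation.

To select $\zeta$, consider pairs $\kappa=(\xi_i,\lambda_{kl})$ with $\lambda$ antisymmetric. The Killing transport connection \cite{Kostant,Geroch} and the action of a pair on a tensor $\Phi$ are
\[
\D_j\kappa:=\big(\nabla_j\xi_i-\lambda_{ji},\ \nabla_j\lambda_{kl}+\xi^iR_{ijkl}\big),\qquad
\Lk\Phi:=\xi^i\nabla_i\Phi+\lambda\Phi .
\]
They satisfy
\begin{equation}
[\D_i,\D_j]\kappa=(0,\Lk R_{ijkl}),\qquad
\nabla_j\Lk\Phi=(\Lk\nabla\Phi)_j+\mathcal L_{\D_j\kappa}\Phi .\label{ids}
\end{equation}
Indeed, the first entry of the commutator is $\xi^h(R_{hkij}+R_{hijk}+R_{hjki})=0$. The second entry is
\[
[\nabla_i,\nabla_j]\lambda_{kl}+\lambda_i{}^hR_{hjkl}+\lambda_j{}^hR_{ihkl}+\xi^h(\nabla_iR_{hjkl}-\nabla_jR_{hikl}),
\]
which equals $\Lk R_{ijkl}$ by the Ricci and Bianchi identities. The other formula in (\ref{ids}) follows from the Leibniz rule and the Ricci identity.

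We call $\kappa$ a \emph{generator} if it is $\D$-parallel along $Y$ and along all rays. A generator is fixed by its value at any one point of $Y$, and this value is arbitrary. The corresponding $\xi$ are the generalized Killing fields of \cite{Harte08}.

Along the ray to $(s,y)$, define the Jacobi fields $z_0(u):=\partial_s$ and $z_B(u):=u\,\partial_B$. Let $G^c{}_a(u)$ be the value at parameter $1$ of the Jacobi field that vanishes at parameter $u$ and has derivative $\delta^c_a$ there. For $K_{ab}=O(|y|^2)$ put
\begin{equation}
\cG[K]_{\mu a}(s,y):=\int_0^1\frac{du}{u^2}\,z^b_\mu(u)\,K_{bc}(s,uy)\,G^c{}_a(u).\label{green}
\end{equation}

\begin{lemma}
Let $\omega_j=(E_{ji},W_{jkl})$ be a pair-valued one-form that vanishes on the tangents of $Y$ and of the rays. If $\D_i\omega_j-\D_j\omega_i=(0,\cC_{ijkl})$, then $E=\cG[y^Ay^B\cC_{AaBb}]$.
\end{lemma}

\begin{proof}
Write $\omega(z_\mu)=(E_a,W_{ab})$ along a ray, and let a prime denote $d/du$. The field $z_\mu$ commutes with $\partial_u$, and $\omega(\partial_u)=0$. The hypothesis therefore reads
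\[
E_a'=y^BW_{Ba},\qquad W_{ab}'+E^cy^AR_{cAab}=y^Az^c_\mu\,\cC_{Acab}.
\]
Consequently $E_a''-y^Ay^BR_{AcBa}E^c=z_\mu^c\,y^Ay^B\cC_{AcBa}$, which is the Jacobi equation with a source. Since $z_\mu(0)$ is $v$ or zero, $E(0)=E'(0)=0$. Duhamel's formula gives (\ref{green}).
\end{proof}

\subsection{Integrated moments.}

The momentum $\cP_a$ and the total angular momentum $\cJ^{ab}=\cJ^{[ab]}$ are defined by requiring, for all generators,
\begin{equation}
\big(\cP_a\xi^a+\tfrac12\cJ^{ab}\lambda_{ab}\big)\big|_{Y(s)}=\langle\Theta,ds\otimes\xi\rangle.\label{PJ}
\end{equation}
The hypermomentum moments $H_m$, $m\ge0$, are
\begin{equation}
H^{A_1\dots A_mabc}:=\int y^{A_1}\cdots y^{A_m}\wt\Delta^{abc}.
\end{equation}

For $m\ge2$, let $V_m$ be the space of arrays $K_{A_1\dots A_mab}$ that are symmetric in the $A$'s, symmetric in $a,b$, and obey $K_{(A_1\dots A_mB)b}=0$. We identify such an array with the homogeneous polynomial $K_{ab}(y)$, which satisfies $y^BK_{Bb}=0$. The \emph{reduced moment} $I_m$ is the unique array with the same symmetries for which
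\begin{equation}
I^{A_1\dots A_mab}K_{A_1\dots A_mab}=m(m-1)\,\langle\Theta,\cG[K]\rangle\qquad\mbox{for all }K\in V_m.\label{Idef}
\end{equation}

To lowest order in $y$ we have $G^c{}_a=(1-u)\delta^c_a$, $z_0=v$ and $z_B=ue_B$. With the components of $K$ taken in the basis $(v,e_A)$, and without summation, it follows that
\begin{gather}
m(m-1)\,\cG[K]_{(\mu\nu)}=c_{\mu\nu}K_{\mu\nu}+O(|y|^{m+1}),\label{lead}\\
c_{00}=1,\qquad c_{0B}=\frac{m}{m+1},\qquad c_{AB}=\frac{m-1}{m+1}.\nonumber
\end{gather}
In particular, $I^{A_1\dots A_m00}$ reduces to the usual mass moment in the Newtonian limit.

\subsection{Propagation equations to all orders.}

The moments couple to the tensors $\mathcal R_m$ and $\mathcal N_m$ with components
\begin{align*}
\mathcal R_{i_1\dots i_mkl}&:=\nabla_{(i_1}\cdots\nabla_{i_{m-2}}R_{i_{m-1}|k|i_m)l},\\
\mathcal N_{i_1\dots i_mjkl}&:=\nabla_{(i_1}\cdots\nabla_{i_m)}N_{jkl}.
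\end{align*}
A dot denotes full contraction, with the last three indices of $H_m$ and $\mathcal N_m$ paired as in $\Delta\cdot N$.

\begin{theorem}\label{th1}
(a) Every smooth body supported in $|y|\le\eps$ satisfies
\begin{align}
\frac{D\cP_i}{ds}&=\tfrac12R_{ijkl}v^j\cJ^{kl}+F_i,\label{eqP}\\
\frac{D\cJ^{ij}}{ds}&=-2v^{[i}\cP^{j]}+\Lambda^{ij},\label{eqJ}
\end{align}
where, for every $n\ge1$ and every pair $\kappa$ at $Y(s)$,
\begin{equation}
F_i\xi^i+\tfrac12\Lambda^{ij}\lambda_{ij}=\sum_{m=2}^{n}\frac{I_m\cdot\Lk\mathcal R_m}{m!}-\sum_{m=0}^{n-1}\frac{H_m\cdot\Lk\mathcal N_m}{m!}+\mathcal E_n(\kappa),\label{force}
\end{equation}
\begin{equation}
|\mathcal E_n(\kappa)|\le C_n|\kappa|\Big(\eps^{n+1}\int|\wt\Theta|+\eps^{n}\int|\wt\Delta|\Big).\label{err}
\end{equation}
The norms refer to frame components. The constant $C_n$ depends on the geometry and the framed worldline, but not on the body or on $\eps$.

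(b) A smooth body is uniquely determined by $\cP(0)$, $\cJ(0)$ and the functions $I_m(s)$, $H_m(s)$ of all orders.
\end{theorem}

\begin{proof}
(a) Let $\kappa$ be a generator. By (\ref{ids}), the Lemma applies to $\omega=\D\kappa$ with $\cC=\Lk R$. Hence (\ref{bal}) and (\ref{B}) give the exact balance
\begin{equation}
\frac{d}{ds}\langle\Theta,ds\otimes\xi\rangle=\big\langle\Theta,\cG[y^Ay^B\Lk R_{AaBb}]\big\rangle-\int\wt\Delta\cdot\Lk N+\int\xi^i\wt d_i,\label{exact}
\end{equation}
in which $d_i=0$. By (\ref{PJ}) and $\D_v\kappa=0$, the left side equals
\[
\xi^i\Big(\frac{D\cP_i}{ds}-\tfrac12R_{ijkl}v^j\cJ^{kl}\Big)+\tfrac12\lambda_{ij}\Big(\frac{D\cJ^{ij}}{ds}+2v^{[i}\cP^{j]}\Big).
\]

The rays are geodesics along which $\kappa$ is $\D$-parallel. By the second identity in (\ref{ids}), the $m$-th derivative of $\Lk\Phi$ along a ray is therefore $\Lk\nabla^m\Phi$ contracted with $m$ tangent vectors. Taylor's theorem in the parallel frame yields
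\begin{align*}
y^Ay^B\Lk R_{AaBb}&=\sum_{m=2}^n\frac{y^{A_1}\cdots y^{A_m}}{(m-2)!}\,\Lk\mathcal R_{A_1\dots A_mab}\big|_{Y}+O(|y|^{n+1}),\\
\Lk N_{cab}&=\sum_{m=0}^{n-1}\frac{y^{A_1}\cdots y^{A_m}}{m!}\,\Lk\mathcal N_{A_1\dots A_mcab}\big|_{Y}+O(|y|^{n}).
\end{align*}
The $m$-th term of the first sum lies in $V_m$, because $\Lk$ preserves index symmetries. Also, $\cG$ maps fields of order $|y|^{n+1}$ to fields of the same order. Inserting both expansions into (\ref{exact}) and using (\ref{Idef}) proves (\ref{force}) and (\ref{err}).

(b) By linearity, assume that all the data vanish. Then $\Delta=0$ by the Weierstrass approximation theorem, so $\Theta$ is symmetric and conserved. If $\cC$ is a constant array with the algebraic symmetries of the Riemann tensor, then $y^Ly^Ay^B\cC_{AaBb}\in V_{|L|+2}$. Another use of the Weierstrass theorem gives
\begin{equation}
\big\langle\Theta,\cG[y^Ay^B\cC_{AaBb}]\big\rangle=0\label{ann}
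\end{equation}
for every continuous field $\cC$ with these symmetries. By (\ref{exact}), $\cP=\cJ=0$ for all $s$.

Let $h_{ij}$ be smooth, symmetric, and zero near $s=0$ and $s=s_1$. Put $\omega_j:=(h_{ji},\nabla_kh_{lj}-\nabla_lh_{kj})$. Its $\D$-curl is $(0,\cC^h)$, where
\[
\cC^h_{ijkl}=\nabla_i(\nabla_kh_{lj}-\nabla_lh_{kj})+h_j{}^pR_{pikl}-(i\leftrightarrow j).
\]
The Ricci and cyclic identities give $\cC^h_{[ijk]l}=0$, so $\cC^h$ has the Riemann symmetries. Solve $\D\kappa=\omega$ first along $Y$ and then along the rays. The Lemma applies to $\omega-\D\kappa$, with $\cC=\cC^h-\Lk R$. Now (\ref{ann}) and (\ref{bal}) give
\[
\langle\Theta,h\rangle=\langle\Theta,\nabla\xi\rangle=\frac d{ds}\langle\Theta,ds\otimes\xi\rangle .
\]
Near either end of the interval $\kappa$ agrees with a generator, so the right side integrates to zero. Since $h$ is arbitrary, $\Theta=0$.
\end{proof}

We call (\ref{eqP})--(\ref{force}) with $\mathcal E_n$ omitted the \emph{equations of order $n$}. Their force is
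\begin{align}
F_i={}&\sum_{m=2}^n\frac1{m!}I^{A_1\dots A_mab}\,\nabla_i\nabla_{A_1}\cdots\nabla_{A_{m-2}}R_{A_{m-1}aA_mb}\nonumber\\
&-\sum_{m=0}^{n-1}\frac1{m!}H^{A_1\dots A_mabc}\,\nabla_i\nabla_{A_1}\cdots\nabla_{A_m}N_{cab}.\label{Fexp}
\end{align}
Dixon's force involves the tensor extensions of the metric, which are nonlinear in the curvature from $m=4$ on \cite{SL,HR}. With the moments (\ref{Idef}) no such terms appear. For $n=1$ we find
\begin{align*}
F_i&=-H^{abc}\nabla_iN_{cab},\\
\Lambda^{ab}&=-2\big(H^{cd[a}N^{b]}{}_{cd}+H^{[a|cd|}N_d{}^{b]}{}_c+H^{c[a|d|}N_{dc}{}^{b]}\big).
\end{align*}
This force is the distortion term in (10) of \cite{P09}. The complete equations agree with (86) and (87) of \cite{PO14} for minimal coupling, with $q^{abc}=-H^{abc}$.

\subsection{Point particles of arbitrary order.}

A \emph{particle of order $n$} is a distributional body whose densities have the form $\sum_La_L(s)\partial_L\delta(y)$ with smooth coefficients, where $|L|\le n$ for $T$ and $t$, and $|L|\le n-1$ for $\Delta$. Equivalently, $|L|\le n$ for $\Theta$ and $|L|\le n-1$ for $\Delta$. The pole-dipole particles of \cite{P09} are the case $n=1$.

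\begin{theorem}\label{th2}
For every $n\ge1$, taking the moments
\[
(\cP,\cJ,I_2,\dots,I_n,H_0,\dots,H_{n-1})
\]
is a bijection from the particles of order $n$ on $Y$ onto the smooth solutions of the equations of order $n$. The general particle on $Y$ thus depends on ten constants and on
\[
(n-1)(n+2)(n+3)+64\binom{n+2}{3}
\]
arbitrary functions of $s$.
\end{theorem}

\begin{proof}
We begin with an algebraic decomposition. Let $S_m$ be the space of symmetric matrices $h_{\mu\nu}(y)$ of homogeneous polynomials of degree $m$. For $m\ge1$, let $Z_m$ consist of all homogeneous polynomial covectors $\zeta_\mu(y)$ of degree $m+1$. Let $Z_0$ consist of the covectors with $\zeta_0=0$, $\zeta_A=b_{AB}y^B$ and $b$ symmetric. Write $\partial\zeta:=\partial_{(\mu}\zeta_{\nu)}$, and put
\begin{gather*}
U_0:=\{\delta^0_{(\mu}\xi_{\nu)}:\ \xi\mbox{ constant}\},\qquad
U_1:=\{\delta^0_{(\mu}\xi_{\nu)}:\ \xi_\nu=y^A\lambda_{A\nu}\},\\
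U_m:=\{h\in S_m:\ y^Ah_{A\mu}=0\}\qquad(m\ge2).
\end{gather*}
We claim that
\begin{equation}
S_m=U_m\oplus\partial Z_m,\qquad\partial\mbox{ is injective on }Z_m.\label{split}
\end{equation}
For $m=0$ this is immediate. For $m\ge1$, Euler's relation gives
\[
2y^A\partial_{(A}\zeta_{0)}=(m+1)\zeta_0,\qquad 2y^A\partial_{(A}\zeta_{B)}=m\zeta_B+\partial_B(y^A\zeta_A).
\]
If both expressions vanish, contraction with $y^B$ gives $(2m+2)y^B\zeta_B=0$, and then $\zeta=0$. So $\zeta\mapsto y^A\partial_{(A}\zeta_{\mu)}$ is an automorphism of $Z_m$, which proves (\ref{split}) for $m\ge2$. For $m=1$, the equation $\delta^0_{(\mu}\xi_{\nu)}=\partial\zeta$ forces $\lambda_{A0}=0$ and $y^A\lambda_{AB}=\partial_B\zeta_0$, hence $\lambda=0$. The dimensions add up, $6+24=30$, so (\ref{split}) holds here too.

Now prescribe arbitrary smooth functions $\cP,\cJ,I_m,H_m$. The $H_m$ determine $\Delta$, and (\ref{B}) then determines $\Theta^{[ij]}$. The symmetric part of $\Theta$ is equivalent to the functionals $M_m(h):=\langle\Theta,h\rangle$ on $S_m$, $0\le m\le n$. We find them by descending induction on $m$.

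The symmetrized test tensors that define $\cP$, $\cJ$ and $I_m$ have leading terms that run bijectively through $U_0$, $U_1$ and $U_m$, respectively. For $I_m$ this follows from (\ref{lead}), since the condition $y^Ah_{A\mu}=0$ does not mix the blocks $00$, $0B$ and $AB$. The prescribed moments therefore fix $M_m$ on $U_m$ in terms of the $M_{m'}$ with $m'>m$ and the $H_{m'}$ with $m'\ge m$.

For $\zeta\in Z_m$, by (\ref{bal}), the condition $\int\zeta^i\wt d_i=0$ reads
\begin{equation}
M_m(\partial\zeta)=\frac d{ds}\langle\Theta,ds\otimes\zeta\rangle+\int\wt\Theta^{\mu\nu}\big(\Chr_{\mu\nu}{}^\gamma\zeta_\gamma-\partial_{[\nu}\zeta_{\mu]}\big)+\int\wt\Delta\cdot\zeta^i\nabla_iN.\label{rec}
\end{equation}
Since $\zeta$ has degree $m+1$, the right side involves only the $M_{m'}$ with $m'>m$, the $H_{m'}$ with $m'\ge m$, and their derivatives. By (\ref{split}), there is thus exactly one pair $(\Theta,\Delta)$ of order $n$ that satisfies (\ref{B}), has the prescribed moments, and has a defect annihilating $Z_0,\dots,Z_n$.

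This defect contains at most $n+1$ derivatives of $\delta(y)$. At each $s$, the spaces $Z_0,\dots,Z_n$ and the $\xi$ of the ten generators together span all Taylor polynomials of covectors up to degree $n+1$. Hence $d_i=0$ if and only if $\int\xi^i\wt d_i=0$ for all generators. By (\ref{exact}), this condition is precisely the equations of order $n$, since the Taylor remainders in the proof of Theorem \ref{th1} are annihilated by $\Theta$ and $\Delta$.

Finally, (\ref{split}) gives $\dim V_m=10\binom{m+2}2-4\binom{m+3}2=(m+2)(3m-1)$, while $H_m$ has $64\binom{m+2}{2}$ components. Summation gives the stated count.
\end{proof}

The numbers $(m+2)(3m-1)$ coincide with Dixon's \cite{Dixon}. In particular, $m=2$ gives the 20 free quadrupole components of \cite{Gratus}. Equation (\ref{rec}) explains what becomes of the remaining equations in a hierarchy of Papapetrou type, such as that of \cite{PO14}: they express the redundant moments through the free ones, and none of them has to be integrated.

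\subsection{Smooth bodies of positive energy.}

A tensor $\Theta^{ij}$ is \emph{dominant} if $\Theta^{ij}\alpha_i\beta_j\ge0$ for all future-directed causal covectors $\alpha,\beta$. It is \emph{strictly} dominant if the inequality is strict for all nonzero such covectors.

We consider bodies of radius $\eps\to0$ at fixed mass. As in the scaled limit of \cite{GrallaWald}, the limiting configuration is stationary at each instant. Indeed, suppose that $v\to e_0$, that $\eps^3\wt\Delta\to0$ uniformly, and that $\eps^3\wt\Theta(s,\eps x)\to\hat\Theta(s,x)$ in $C^1$. Multiplying (\ref{A}) by $\eps^4$ and (\ref{B}) by $\eps^3$ gives
\begin{equation}
\partial_A\hat\Theta^{\mu A}=0,\qquad\hat\Theta^{[\mu\nu]}=0.\label{stat}
\end{equation}

We therefore define a \emph{profile} to be a smooth solution $\hat\Theta(s,x)$ of (\ref{stat}) that is supported in $|x|\le r_0<1$, is dominant for the Minkowski metric, and for each $s$ is strictly dominant at one point at least. Its moments $\hat\cP$, $\hat\cJ$, $\hat I_m$ are computed in Minkowski space about the line $x=0$. The next theorem shows that, apart from the strictness, these necessary flat-space conditions suffice in any metric-affine geometry.

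From now on, estimates $O(\eps^a)$ for functions of $s$ refer to components and include all $s$-derivatives. The framed worldline may depend on $\eps$, provided that it stays in a compact part of the frame bundle with all derivatives bounded.

\begin{theorem}\label{th3}
Let $n\ge1$ and let $\hat\Theta$ be a profile. For each small $\eps$, let a solution of the equations of order $n$ be given, with $v=e_0+O(\eps)$ and
\begin{equation}
\begin{aligned}
\cP&=\hat\cP+O(\eps),&\qquad\cJ&=\eps\hat\cJ+O(\eps^2),\\
I_m&=\eps^m\hat I_m+O(\eps^{m+1}),&\qquad H_m&=O(\eps^{m+1}).
\end{aligned}\label{scal}
\end{equation}
Then for all small $\eps$ there is a smooth exact solution of (\ref{law1}), (\ref{law2}), supported in $|y|\le\eps$, with the following properties.
\begin{itemize}
\item[(i)] Its moments $H_0,\dots,H_{n-1}$ are the given ones. Its moments $\cP$, $\cJ$, $I_2,\dots,I_n$ differ from the given ones by $O(\eps^{n+1})$.
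\item[(ii)] $\Theta$ is dominant everywhere, and $\eps^3\wt\Theta(s,\eps x)\to\hat\Theta(s,x)$ in $C^\infty$.
\item[(iii)] $T$ and $t$ are dominant as well if $|H_m|\le\eta\,\eps^{m+1}$ for all $m<n$. Here $\eta>0$ depends only on $n$ and the profile.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume $n\ge2$. For $n=1$, adjoin $I_2=\eps^2\hat I_2$ and $H_1=0$, and solve the equations of order two with the same initial data. This changes $\cP$ and $\cJ$ by $O(\eps^2)$.

\emph{Terminology.} Fix $r_1\in(r_0,1)$ and write $x=y/\eps$. A family of functions $f$ has \emph{weight} $a$ if $f=\eps^{a-3}\hat f_\eps(s,x)$, with $\hat f_\eps$ bounded in $C^\infty$ and supported in $|x|\le1$. It is \emph{inner} if it is supported in $|x|\le r_1$. It is \emph{negligible} if $\int y^Lf=O(\eps^{n+1})$ for every $L$.

The derivative $\partial_A$ lowers the weight by one. Differentiation and integration in $s$ preserve it, and so does multiplication by a function of $(s,y)$ that is bounded in $C^\infty$. All these operations preserve negligibility. For multiplication this follows by Taylor-expanding the factor to a high degree $m$, since the remainder contributes $O(\eps^{a+m+1})$. The same argument applies if $f$ also contains finitely many derivatives of $\delta(y)$.

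\emph{Transport.} We use the following device twice. Given a vector field $X$ and a source $f_i$, insert auxiliary currents $\wt\Pi_i{}^j=p_iX^j$ and $\wt\tau^{klj}=\sigma^{kl}X^j$ into (\ref{bel}). By (\ref{belid}), the resulting tensor is symmetric and has divergence $f_i$, provided that
\begin{equation}
\nabla_j(p_iX^j)=R_{ijkl}X^j\sigma^{kl}+\wt f_i,\qquad\nabla_j(\sigma^{kl}X^j)=p^{[k}X^{l]}.\label{transp}
\end{equation}
These are linear ordinary differential equations along the integral curves of $X$.

\emph{Step 1: the moments to be matched.} Let $(\Theta_*,\Delta_*)$ be the particle that Theorem \ref{th2} assigns to the given solution. We claim that
\begin{equation}
\int y^L\wt\Theta_*^{\mu\nu}=\eps^{|L|}\int x^L\hat\Theta^{\mu\nu}d^3x+O(\eps^{|L|+1}),\qquad|L|\le n.\label{plain}
\end{equation}
For the antisymmetric part this follows from (\ref{B}) and the bound on $H_m$. For the symmetric part, use descending induction on $m=|L|$ and the splitting (\ref{split}). On $U_m$, the claim follows from (\ref{scal}), $v=e_0+O(\eps)$ and the induction hypothesis. On $\partial Z_m$, the right side of (\ref{rec}) is $O(\eps^{m+1})$, while the profile annihilates $\partial Z_m$ by (\ref{stat}).

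\emph{Step 2: an outer layer.} Positivity is delicate where the density falls to zero, so we first solve the conservation law exactly there. Let $\rho(|x|)$ be smooth, nonincreasing in $|x|$, positive for $|x|<1$ and zero otherwise. The dust density $\eps^{-3}\rho\,\delta^\mu_0\delta^\nu_0$ has divergence $\eps^{-3}\rho\,\Chr_{00}{}^\mu=:-\wt f^\mu$.

Solve (\ref{transp}) with this source and $X=\partial_r$, $r=|y|$, inward from $r=\eps$ to $r=r_0\eps$, with zero data. In the parallel frame the system is
\[
\partial_r(r^2p_a)=R_{abcd}X^b\,r^2\sigma^{cd}+r^2\wt f_a,\qquad\partial_r(r^2\sigma^{ab})=r^2p^{[a}X^{b]} .
\]
Because $\rho$ is monotone, Gronwall's inequality gives
\[
|p|\le C\eps^{-2}\rho,\qquad|\sigma|\le C\eps^{-1}\rho,\qquad|\partial_r\sigma|\le C\eps^{-2}\rho .
\]
The derivatives of $p$ and $\sigma$ with respect to $s$ and the angles obey the same bounds as $p$ and $\sigma$, since $\rho$ does not depend on these variables. The density formed from (\ref{bel}) is therefore bounded by $C\eps^{-2}\rho$.

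Multiply it by a cutoff in $|x|$ that is $0$ near $|x|\le r_0$ and $1$ near $|x|\ge r_1$. The product has weight one, as is seen by rescaling $r$ in the system. Adding it to the dust gives a smooth symmetric tensor
\begin{equation}
\wt\Theta_{\rm o}^{\mu\nu}=\eps^{-3}\rho\,\delta_0^\mu\delta_0^\nu+\big(\mbox{weight one, bounded by }C\eps^{-2}\rho\big),\label{layer}
\end{equation}
whose divergence is inner.

\emph{Step 3: an approximate body.} The set on which $\hat\Theta$ is strictly dominant is open and meets every slice. Using a partition of unity in $s$, choose smooth functions $\phi_L(s,x)$, $|L|\le n$, supported in a compact subset $\Omega$ of that set, such that $\int x^{L'}\phi_L\,d^3x=\delta_L^{L'}$ for $|L'|\le n$. In frame components, put
\[
\wt\Delta:=\sum_{|L|<n}\eps^{-3-|L|}\,\phi_L\int y^L\wt\Delta_* .
\]
This has weight one and the prescribed moments. Define $\Theta_1^{[\mu\nu]}$ by (\ref{B}), and set
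\[
\wt\Theta_1^{(\mu\nu)}:=\eps^{-3}\hat\Theta^{\mu\nu}+\eps^{1/2}\,\wt\Theta_{\rm o}^{\mu\nu}+\eps^{-3}\sum_{|L|\le n}a_L^{\mu\nu}(s)\,\phi_L .
\]
Choose the $a_L$ so that the moments of degree at most $n$ equal those of $\wt\Theta_*^{(\mu\nu)}$. By (\ref{plain}) and (\ref{layer}),
\[
a_L^{\mu\nu}=-\eps^{1/2}\delta^\mu_0\delta^\nu_0\int x^L\rho\,d^3x+O(\eps).
\]

The differences $\Theta_1-\Theta_*$ and $\Delta-\Delta_*$ are negligible. The particle has no defect, so the defect of $(\Theta_1,\Delta)$ is negligible. It is also inner. Up to terms of weight one, $\Theta_1$ consists of the profile and a pure $00$ component, and neither contributes to $\partial_A\wt\Theta_1^{\mu A}$. The defect therefore has weight zero.

\emph{Step 4: removal of the defect.} Fix a smooth $\chi(x)$ of unit integral supported in $|x|<r_1$, and let $\chi_\eps(y):=\eps^{-3}\chi(y/\eps)$. On each slice we use Bogovskii's operator \cite{Bogovskii},
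\[
\mathcal B^Af(y):=\int d^3w\,f(y-w)\,w^A\int_0^\infty\chi_\eps(y+uw)(1+u)^2du .
\]
It maps inner families to inner families, since the ball is convex. After rescaling, the kernel and its derivatives in $x$ are $O(|w|^{-2})$ on a bounded region. Hence $\mathcal B^A$ raises the weight by one. A change of variables gives
\[
\int\psi\,\mathcal B^Af=\iint d^3y\,d^3z\,f(y)\chi_\eps(z)\,(z-y)^A\int_0^1\psi\big(y+u(z-y)\big)\,du .
\]
Taking $\psi$ to be a monomial shows that $\mathcal B^A$ preserves negligibility. Testing against gradients shows that $\partial_A\mathcal B^Af=f-\chi_\eps\int f$.

Suppose that the defect is inner, negligible and of weight $a$. Two applications of $\mathcal B$ give
\[
-\wt d^\mu=\partial_A\partial_B\Xi^{AB\mu}+b^\mu\chi_\eps+b^{A\mu}\partial_A\chi_\eps .
\]
Here $b^\mu(s)$ and $b^{A\mu}(s)$ are $O(\eps^{n+1})$, and $\Xi^{AB\mu}=\Xi^{(AB)\mu}$ is inner, negligible and of weight $a+2$. Add to $\wt\Theta_1$ the symmetric density
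\[
\wt\theta^{00}=0,\qquad\wt\theta^{0A}=\partial_B\Xi^{AB0},\qquad\wt\theta^{AB}=\partial_C\big(\Xi^{CAB}+\Xi^{CBA}-\Xi^{ABC}\big).
\]
It has weight $a+1$ and satisfies $\partial_A\wt\theta^{\mu A}=\partial_A\partial_B\Xi^{AB\mu}$. The new defect is
\[
\partial_s\wt\theta^{\mu0}+\Chr_{\nu\gamma}{}^\mu\wt\theta^{\nu\gamma}-b^\mu\chi_\eps-b^{A\mu}\partial_A\chi_\eps ,
\]
which is inner, negligible and of weight $\min(a+1,n)$. Since $n\ge2$, two such corrections bring the weight from zero to two.

Cancel the remaining defect exactly by solving (\ref{transp}) with $X=\partial_s$, $f=-d$ and zero data at $s=0$. The fundamental matrix of this system and its inverse are bounded in $C^\infty$. By variation of constants, $p$ and $\sigma$ are inner, negligible and of weight two. The tensor (\ref{bel}) formed from them is thus inner, negligible and of weight one.

We now have an exact solution $(\Theta,\Delta)$ of (\ref{A}) and (\ref{B}), with $\Theta-\Theta_1$ inner, negligible and of weight one.

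\emph{Step 5: verification.} The moments in (i) are pairings with test tensors that are bounded in $C^\infty$. Since $\Theta-\Theta_*$ is negligible, (i) follows. The convergence in (ii) is clear from the construction.

Frame and coordinate components are related by a matrix $1+O(\eps)$. Therefore
\[
\eps^3\wt\Theta^{ab}=\begin{cases}
\hat\Theta^{ab}+O(\eps^{1/2})&\mbox{on }\Omega,\\
\hat\Theta^{ab}+\eps^{1/2}\rho\,\delta^a_0\delta^b_0+O(\eps)&\mbox{elsewhere in }|x|\le r_1,\\
\eps^{1/2}\rho\,\big(\delta_0^a\delta_0^b+O(\eps)\big)&\mbox{for }|x|>r_1.
\end{cases}
\]
Contract with causal covectors normalized by $\alpha_0=\beta_0=1$, which form a compact set. In the first region the profile has a positive lower bound. In the second it is nonnegative, and $\rho\ge\rho(r_1)>0$. In the third the bracket is positive. This proves (ii) for small $\eps$.

Finally, $\eps^3(\wt T-\wt\Theta)$ and $\eps^3(\wt t-\wt\Theta)$ are supported in $\Omega$. They are bounded by $C\eta+O(\eps)$, where the first term comes from $\partial_A\wt\Delta$ and $C$ depends only on the $\phi_L$. This gives (iii), with $\eta$ determined by the $\phi_L$ and the lower bound of the profile on $\Omega$.
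\end{proof}

The discrepancy in (i) is of the same order as the truncation error (\ref{err}). As an example, let $Y$ be a geodesic with a parallel frame and $v=e_0$. Take $H_m=0$ and $\hat\Theta^{\mu\nu}=\hat\rho(s,x)\delta_0^\mu\delta_0^\nu$, where $\hat\rho\ge0$ is any smooth mass distribution in $|x|\le r_0$ with constant positive mass and zero dipole moment. Solve the equations with $I_m=\eps^m\hat I_m$, $\cP(0)=\hat\cP$ and $\cJ(0)=0$. Then (\ref{scal}) holds. Arbitrary smooth changes of shape, such as those assumed in studies of rocket-free maneuvering \cite{HR}, are thus compatible with exact conservation and the dominant energy condition for sufficiently small bodies.

\subsection{Detection of torsion and nonmetricity.}

Let $\mathcal W$ be a Lorentz-invariant space of third-rank tensors, for instance the spin, dilation or shear currents, or all of them together. Let $Y$ be a geodesic with a parallel frame and $v=e_0$.

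\begin{corollary}
(a) If $N$ annihilates $\mathcal W$ everywhere, then $N$ is absent from the propagation equations of every order for bodies with $\Delta\in\mathcal W$.

(b) A dominant body of small radius $\eps$ with $\Delta=0$ has $|F|+|\Lambda|\le C\eps^2\cP_0$.

(c) If $N$ does not annihilate $\mathcal W$ at $Y(0)$, then for all small $\eps$ there are smooth bodies of radius $\eps$ with $\Delta\in\mathcal W$, with $T$, $t$, $\Theta$ dominant and $\cP_0=1+O(\eps)$, such that $|\Lambda(0)|\ge c\,\eps$. Here $c>0$ is independent of $\eps$.
\end{corollary}

\begin{proof}
(a) The annihilator of $\mathcal W$ is preserved by $\nabla_i$ and by the action of $\lambda$. So $N$ drops out of (\ref{A}), (\ref{B}) and (\ref{force}).

(b) In a thin tube, $ds$ and the field $\xi$ that defines $\cP_0$ are uniformly timelike. Dominance therefore gives $\int|\wt\Theta|\le C\cP_0$. Now apply (\ref{err}) with $n=1$.

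(c) A linear form on $\mathcal W$ that is invariant under the Lorentz algebra is also invariant under the connected group $SO(4,\mathbb C)$. This group contains $-1$, which reverses the sign of third-rank tensors, so such a form vanishes. Hence there are $\hat H\in\mathcal W$ with $|\hat H|=1$ and $\lambda$ such that $\hat H\cdot(\lambda N)\ne0$ at $Y(0)$.

Solve the equations of order one with $H_0=\eta\eps\hat H$, $\cP(0)=v$ and $\cJ(0)=0$. By linearity, $\cP=v+O(\eps)$ and $\cJ=\eta\eps j(s)$, with $j$ independent of $\eta$ and $\eps$. The torque at $s=0$ is a nonzero multiple of $\eta\eps$.

Take a bump $\chi$ of unit integral, and an even bump $\rho_0\ge0$ of unit integral that is supported in $|x|\le r_0$ and positive on the support of $\chi$. For small $\eta$,
\[
\hat\Theta^{00}=\rho_0-\eta j^{A0}\partial_A\chi,\qquad\hat\Theta^{0B}=-\tfrac12\eta j^{AB}\partial_A\chi,\qquad\hat\Theta^{AB}=0
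\]
is a profile with $\hat\cP=e_0$ and $\hat\cJ=\eta j$. The functions $\phi_L$ and the lower bound on $\Omega$ can be chosen independently of small $\eta$. All parts of Theorem \ref{th3} therefore apply for some fixed $\eta>0$. The resulting bodies have $\Delta\in\mathcal W$ by construction. By (i) and (\ref{eqJ}), their torque differs from the one above by $O(\eps^2)$.
\end{proof}

\section{Conclusions.}

Equations (\ref{eqP})--(\ref{err}) extend the pole-dipole equations of \cite{P09,PO14} to every multipole order, with a controlled error. They carry out the Mathisson-type analysis proposed in \cite{P09}. The conservation laws contain exactly ten equations of motion. The evolution of all other reduced moments, including the intrinsic spin, dilation and shear, must be supplied by a model of the material.

The pattern of couplings found at pole-dipole order persists in (\ref{Fexp}): the distortion couples only to the moments of the hypermomentum. The Corollary adds a converse. Any nonzero distortion exerts on some smooth body of positive energy a torque that, for small radius, no dominant body of the same size and energy can experience without microstructure.

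Our results concern test bodies on a fixed compact time interval. The bodies of Theorem \ref{th3} solve the conservation laws exactly, but we have not required them to solve the field equations of a particular matter Lagrangian. It remains open which multipole histories a given model, such as a hyperfluid, can produce, and how the self-fields of propagating torsion and nonmetricity modify the moments.

\end{document}
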